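# Joint confidence bands for exponentially many monotone trends: a sharp slope threshold and inference without a slope condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study joint simultaneous confidence bands (SCBs) centered at the monotone rearrangements of $p$ smooth trend estimates, computed with bandwidth $h$ from a nonstationary time series of length $n$. Luo and Wu (2025) justified a bootstrap for these bands when the slopes are bounded away from zero and $p$ grows more slowly than $n^{1/49}$. We prove that their bootstrap remains valid when $\log p$ is a power of $n$, under arbitrary cross-sectional dependence. We then find the smallest slope, including the constant, for which it is valid. Below that slope its coverage can tend to one. For general nondecreasing trends we propose a nonlinear bootstrap. It is consistent uniformly over all smooth nondecreasing trends, flat ones included, when $p$ grows faster than every power of $n$. When $p$ grows polynomially, no method has this property. A vanishing randomization of the radius nevertheless gives asymptotically exact coverage in both cases.

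## 1 Introduction

Panels of time series often have trends that are known to increase, temperature records from many stations being a standard example. Monotone rearrangement (Dette, Neumeyer and Pilz, 2006) imposes this constraint by sorting the values of a smooth estimate. Sorting never increases the maximal error, so it preserves the coverage of an unconstrained band (Chernozhukov, Fernández-Val and Galichon, 2009). The resulting band can be conservative, as can the shape-restricted bands of Dümbgen (2003) and Bagchi, Banerjee and Stoev (2016). To calibrate a band around the rearranged estimator exactly, one needs the law of that estimator's own maximal error.

Luo and Wu (2025, Theorem 4.1) estimate this law for $p$ nonstationary series by linearizing the rearrangement. They assume that all slopes exceed a constant $M>0$. Under their typical scaling they need $p^7=o(nh^6)$ and $nh^7\to0$, hence $p=o(n^{1/49})$, and they leave faster growth of $p$ as an open problem. For flat segments they add a polynomial penalty to the data. This changes the estimator and requires conditions on the zeros of the derivative.

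Other results on rearrangement concern a single curve. Anevski and Fougères (2019) derive pointwise limits away from flat regions. Dette, Kroll and Volgushev (2026) show that, for an exactly flat density, the rearranged histogram has a large deterministic drift and fluctuations of order $n^{-1/2}$. Gaussian approximations in exponential dimension are available for maxima of dependent sums (Zhang and Cheng, 2018; Chang, Chen and Wu, 2024; Jirak, Peer and Wu, 2026) and for an order statistic of independent sums (Ding et al., 2025). They do not determine when the rearrangement can be linearized, or how to proceed when it cannot. Table 1 summarizes our answers.

**Table 1.** Comparison with the closest earlier result. Here $\ell$ is of order $\log(np)$ for a polynomially fine grid.

| | Luo and Wu (2025) | This paper |
|---|---|---|
| Dimension | $p=o(n^{1/49})$ | $\ell^9=o(nh)$ (Theorem 4.1) |
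| Cross-sectional dependence | eigenvalues bounded above and below | arbitrary in Theorems 4.1, 4.2 and 5.1(iii) |
| Slope for the linearized bootstrap | a positive constant | sharp threshold and constant (Theorem 4.2) |
| All nondecreasing trends | modified estimator, extra conditions | consistency if and only if $\log p/\log n\to\infty$ (Corollary 5.1); exact randomized coverage in either case |

Several of our tools adapt known ideas. The Gaussian approximation uses the interpolation of Chernozhukov, Chetverikov and Kato (2013), in the dependent form of Zhang and Cheng (2018). It also uses a logistic smoothing of ranks that is familiar in machine learning (Amos, Koltun and Kolter, 2019). The slope threshold rests on an argument in the style of Strassen (1964). Anti-concentration of the nonconvex error functional comes from the Gaussian Russo formula (see Keller, Mossel and Sen, 2012). The impossibility result is a two-point argument in the manner of Low (1997).

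Sections 2 and 3 fix the notation and the estimator. Section 4 treats the linearized bootstrap and Section 5 the nonlinear one. Section 6 states what remains open. All proofs are in Appendix A.

## 2 Notation

Let $t_i=i/n$, let $N$ be the size of the rearrangement grid, and put
$$\sigma=(nh)^{-1/2},\qquad \ell=\log(Np),\qquad \varrho=\sigma/\sqrt\ell .$$
We write $a\ll b$ if $a/b\to0$, and "w.h.p." for "with probability tending to one". Constants $c,C$ do not depend on $n$, $p$ or the trends. The largest absolute entry of a vector or matrix is $|\cdot|_\infty$. Probability given the data is $\mathbb P^*$, and
$$d_K(X,X^*)=\sup_x|\mathbb P(X\le x)-\mathbb P^*(X^*\le x)|.$$

We write $X\approx_rY$ if, for every sequence $\delta\gg r$,
$$\sup_x\{\mathbb P(X\le x)-\mathbb P(Y\le x+\delta)\}\to0,$$
and the same holds with $X$ and $Y$ exchanged. For a bootstrap statistic we use $\mathbb P^*$ and convergence in probability. A limit holds *uniformly* over a class of trends if it holds along every sequence from that class.

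## 3 The rearranged estimator

We observe
$$y_{i,k}=m_k(t_i)+e_{i,k},\qquad i\le n,\ k\le p .$$
Let $\hat m_{k,h}$ be the local linear estimator with kernel $K_r$ and bandwidth $h$. Its jackknife version and the corresponding noise are
$$\tilde m_k(t)=2\hat m_{k,h/\sqrt2}(t)-\hat m_{k,h}(t)=\sum_iw_i(t)y_{i,k},\qquad z_k(t)=\sum_iw_i(t)e_{i,k}.$$
The equivalent kernel is $\tilde K(x)=2\sqrt2K_r(\sqrt2x)-K_r(x)$.

For an interval $J=(a,b]$ with $a,b\in N^{-1}\mathbb Z$, a kernel $K_d$ and $h_d\ge0$, define
$$H_f(y)=a+\frac1N\sum_{i/N\in J}\int_{-\infty}^{\{y-f(i/N)\}/h_d}K_d(u)\,du,\qquad \mathcal Rf(t)=\inf\{y:H_f(y)\ge t\},\quad t\in J.$$
For $h_d=0$ the integral means $1\{f(i/N)\le y\}$, and $\mathcal R$ sorts the values of $f$. The map $\mathcal R$ preserves order and commutes with adding constants, so it is a contraction in the supremum norm. Replacing $h_d$ by $0$ changes $\mathcal Rf$ by at most $h_d$.

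The monotone estimator is $\hat m_{I,k}=\mathcal R\tilde m_k$. We consider two versions.

- **(V1)** $J=(0,1]$, and the bands are built on
$$\mathcal T=\bigcap_kH_{\tilde m_k}\big(\tilde m_k([h,1-h])\big)\cap[h_d\log h_d^{-1},\,1-h_d\log h_d^{-1}].$$
This is the construction of Luo and Wu (2025).
- **(V2)** $J$ is the largest interval of the above form inside $[h,1-h]$, and $\mathcal T=J$. This version keeps the less accurate boundary estimates out of the sorting, which matters when slopes are small.

In both versions the object of interest is
$$T=\max_k\sup_{t\in\mathcal T}|\hat m_{I,k}(t)-m_k(t)|.$$

Let $S=\{s_1<s_2<\cdots\}$ be the grid points of the interval in (V2). For an array $x=(x_k(s))$ put $\|x\|=\max_{k}\max_{s\in S}|x_k(s)|$, and let $\|x\|_{\mathcal C}$ be the maximum over a set $\mathcal C$ of pairs $(k,s)$. With $f_{(j)}$ the $j$th smallest value of $f$ on $S$, define
$$\Phi_{\mathbf m}(x)=\max_{k,j}|(m_k+x_k)_{(j)}-m_k(s_j)|.$$
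The contraction property gives $\Phi_{\mathbf m}(x)\le\|x\|$ for nondecreasing $\mathbf m$. For arbitrary $\mathbf m$ and $\bar{\mathbf m}$ it gives
$$|\Phi_{\mathbf m}(x)-\Phi_{\bar{\mathbf m}}(\bar x)|\le2\|\mathbf m-\bar{\mathbf m}\|+\|x-\bar x\|.\tag{3.1}$$

## 4 Joint SCBs for strictly increasing trends

### 4.1 Assumptions

Fix $C_0\ge1$ and $\chi\in(0,1)$. For $M=M_n\in[0,C_0]$, let $\mathcal M(M)$ be the class of trends $\mathbf m=(m_1,\dots,m_p)$ that satisfy the following condition.

**(A)** $M\le m_k'\le C_0$ and $|m_k''|\le C_0$, and $m_k''$ is $C_0$-Lipschitz.

The errors are centered and have the form $e_{i,k}=G_{i,k}(\Upsilon_i)$, where $\Upsilon_i=(\dots,\varepsilon_{i-1},\varepsilon_i)$ with i.i.d. $\varepsilon_i$. Following Wu (2005), $\Upsilon_{i,i-j}$ is $\Upsilon_i$ with $\varepsilon_{i-j}$ replaced by an independent copy. Write $\mathbf G_i=(G_{i,k})_{k\le p}$ and $\Sigma_i=\sum_{j\in\mathbb Z}\operatorname{Cov}(\mathbf G_i(\Upsilon_0),\mathbf G_i(\Upsilon_j))$. Each condition below is meant for all indices.

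**(B1)** $\mathbb E\exp(|e_{i,k}|/C_0)\le2$ and $\|G_{i,k}(\Upsilon_i)-G_{i,k}(\Upsilon_{i,i-j})\|_2\le C_0\chi^j$.

**(B2)** $\operatorname{Var}z_k(s)\ge\sigma^2/C_0$ for $s\in S$.

**(B3)** $\sum_{i=2}^n\|G_{i,k}(\Upsilon_0)-G_{i-1,k}(\Upsilon_0)\|_2\le C_0$ and $\lambda_{\min}(\Sigma_i)\ge1/C_0$.

**(B3′)** $\|G_{i,k}(\Upsilon_0)-G_{i-1,k}(\Upsilon_0)\|_2\le C_0/n$.

The kernels and the block length $L$ of the bootstrap satisfy two further conditions.

**(C1)** $K_r$ and $K_d$ are symmetric densities, continuous on $\mathbb R$ and supported in $[-1,1]$, with $K_d(0)>0$. The kernel $K_r$ is Lipschitz and $K_r'$ has bounded variation.

**(C2)** $n=O(N)$, $\ \ell^2\ll L$, $\ L^2\ell^5\ll nh$ and $nh^7\ell\to0$.

*Conditions (B1), (C1) and (C2) are in force throughout. Conditions (B2), (B3) and (B3′) are used only where stated.*

**Remark 4.1.** Condition (B1) is the coordinatewise setting that Luo and Wu (2025) describe as typical. It allows arbitrary nonstationarity and arbitrary dependence between coordinates. Condition (B3) allows abrupt changes, while (B3′) is local stationarity. A block length as in (C2) exists whenever $\ell^9\ll nh$.

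### 4.2 Gaussian approximation

Let $\xi_j$ be independent standard normal multipliers. Define
$$\hat B_{j,k}=\frac1{\sqrt L}\sum_{i=j-L+1}^j\{y_{i,k}-\tilde m_k(t_i)\},\qquad Z_k^*(t)=\sum_{j=L}^nw_j^*(t)\hat B_{j,k}\xi_j .$$
Here $w_j^*(t)=\sigma^2\tilde K(x)(\nu_2-\nu_1x)/(\nu_0\nu_2-\nu_1^2)$, with $x=(t_j-t)/h$ and $\nu_l=\int_{-t/h}^{(1-t)/h}u^lK_r(u)\,du$. Put
$$\Delta=L^{-1}+\sqrt L(\sigma\sqrt\ell+h^2)+L^2\ell^3\sigma^2,\qquad r_n=\ell\sigma^{4/3}+\sigma\sqrt{\ell\Delta}+h^3 .$$
Condition (C2) implies $\ell^9\ll nh$ and $L(h\ell)^3\to0$. It follows that $\Delta\ell^2\to0$ and $r_n\ll\varrho$.

**Proposition 4.1.** *Let $Z=(Z_k(s))_{k\le p,\,s\in S}$ be a centered Gaussian array whose covariances differ from those of $z$ by $O(\sigma^2\Delta)$. Then, uniformly over $\mathcal M(0)$,*
$$\Phi(z)\approx_{r_n}\Phi(Z)\qquad\text{and}\qquad\Phi(Z^*)\approx_{r_n}\Phi(Z)$$
*for $\Phi=\Phi_{\mathbf m}$ and for $\Phi=\|\cdot\|_{\mathcal C}$. The second approximation holds for all $\mathcal C$ simultaneously.*

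### 4.3 The linearized bootstrap

> **Algorithm 1** (Luo and Wu, 2025). Let $h_d>0$.
>
> **Step 1.** For grid points $s\in J$, compute weights $W_{k,s}(t)\propto K_d(\{\tilde m_k(s)-\hat m_{I,k}(t)\}/h_d)$ that sum to one over $s$, with $0/0=0$.
>
> **Step 2.** Let $\hat q$ be the conditional $(1-\alpha)$-quantile of $T^*=\max_k\sup_{t\in\mathcal T}|\sum_sW_{k,s}(t)Z_k^*(s)|$.
>
> **Output.** The bands $\hat m_{I,k}\pm\hat q$.

**Theorem 4.1.** *Use version (V1) and assume (B2). There is a constant $C_1$ such that, if*
$$M\ge C_1\Big(h+\sqrt{\ell/(nh^3)}\Big)\qquad\text{and}\qquad h_d/M\ll\min(h/\ell,\varrho^{1/2}),$$
*then, uniformly over $\mathcal M(M)$,*
$$d_K(T,T^*)\to_p0\qquad\text{and}\qquad\mathbb P(T\le\hat q)\to1-\alpha.\tag{4.1}$$

Thus the original procedure works in exponential dimension, without $nh^6\to\infty$ and without a lower bound on $h_d$. The next theorem shows exactly where it stops working. Define
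$$\gamma(u)=\frac{\int\tilde K(x)\tilde K(x-u)\,dx}{\int\tilde K^2(x)\,dx},\qquad c_K=\sup_{u>0}\frac{1-\gamma(u)}u\in(0,\infty),$$
and let $q_n$ be a median of $\|z\|$.

**Theorem 4.2.** *Use version (V2). Assume (B2), (B3′), $h_d+h^3\ll\sigma/\ell$ and $h\ell^3\to0$.*

*(i) If $\liminf Mh/q_n>c_K$, then (4.1) holds uniformly over $\mathcal M(M)$.*

*(ii) If $Mh/q_n\to\theta\in(0,c_K)$ and $m_k(t)=Mt$ for all $k$, then $\mathbb P(T\le\hat q)\to1$ for every $\alpha\in(0,1)$.*

*In both cases $\hat q/q_n\to_p1$.*

**Remark 4.2.** The criterion is that every trend rises, over one bandwidth, by more than $c_K$ times the radius of the band. The constant does not depend on the error process.

**Remark 4.3.** For a fixed slope $M$, Theorem 4.2 gives the largest admissible dimension. Take i.i.d. standard normal errors, so that $q_n\sim\|\tilde K\|_2\,\sigma\sqrt{2\log(p/h)}$. Let $N=n$, let $h=n^{-\kappa}$ with $4/13<\kappa<1/3$, and let $\log p\sim\lambda nh^3$. Then $L$ and $h_d$ can be chosen to meet the assumptions. Algorithm 1 is uniformly exact if
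$$\lambda<\frac{M^2}{2c_K^2\|\tilde K\|_2^2},$$
and it is not if the reverse strict inequality holds.

## 5 Joint SCBs for all nondecreasing trends

This section uses version (V2), and $h_d=0$ is allowed. Below the threshold, sorting changes the maximal error, so the bootstrap has to sort as well. We resample around an oversmoothed pilot, as do Härdle and Marron (1991) and Kosorok (2008). The optional randomization is a form of random tie-breaking (Dufour, 2006).

> **Algorithm 2** (nonlinear bootstrap). Fix $\delta_n\ge0$. Let $U,U^*$ be uniform on $[0,1]$, independent of each other and of everything else.
>
> **Step 1.** Compute the local quadratic estimator $\check{\mathbf m}$ with kernel $K_r$ and bandwidth $(\ell/n)^{1/7}$.
>
> **Step 2.** Let $T^\dagger=\Phi_{\check{\mathbf m}}(Z^*)$, and let $q^\dagger$ be the conditional $(1-\alpha)$-quantile of $T^\dagger+\delta_nU^*$.
>
> **Output.** The bands $\hat m_{I,k}\pm(q^\dagger-\delta_nU)$.

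Put $\bar r_n=r_n+h_d+(\ell/n)^{3/7}$.

**Theorem 5.1.** *Consider the conclusions*
$$d_K(T+\delta_nU,\,T^\dagger+\delta_nU^*)\to_p0,\qquad\mathbb P(T\le q^\dagger-\delta_nU)\to1-\alpha.\tag{5.1}$$

*(i) Assume (B3) and $\bar r_n\ll\sigma\ell^{-5/2}$. There is a constant $C_2$ such that, if $p\ge N^{C_2}$, then (5.1) holds with $\delta_n=0$, uniformly over $\mathcal M(0)$.*

*(ii) Assume (B3) and $\bar r_n\ll\sigma\ell^{-5/2}$. With no lower bound on $p$, (5.1) holds with $\delta_n=0$, uniformly over $\mathcal M(\varrho/h)$.*

*(iii) If $\delta_n\gg\bar r_n$, then (5.1) holds uniformly over $\mathcal M(0)$, with no further assumption.*

**Remark 5.1.** Let $h=n^{-\kappa}$ with $1/7<\kappa<1$, and take $L\asymp(nh)^{1/3}$ and $h_d\le n^{-1/2}$. There is $c(\kappa)>0$ such that (C2) and $\bar r_n\ll\sigma\ell^{-5/2}$ hold whenever $\ell\le n^{c(\kappa)}$. In (iii) one can then take $\delta_n$ smaller than $\sigma$ by a power of $n$. The class in (ii) contains the trends of Theorem 4.2(ii).

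The lower bound on $p$ in (i) cannot be removed by any method, even if the law of the errors is known.

**Theorem 5.2.** *Fix $\kappa\in(1/7,1)$ and $\beta\ge1$. Let $h=n^{-\kappa}$, $n\le N\le n^\beta$, $p\le n^\beta$ and $h_d\le n^{-1/2}$. For some $C_0$ there are independent Gaussian errors satisfying (B1)–(B3) and (B3′), and two sequences of trends in $\mathcal M(0)$, with the following property. If $\mathbb P_0$ and $\mathbb P_1$ are the two laws of the data, then every possibly randomized estimator $\hat F$ satisfies*
$$\liminf_{n\to\infty}\max_{j=0,1}\mathbb P_j\Big(\sup_x|\hat F(x)-\mathbb P_j(T\le x)|\ge\tfrac13\Big)>0 .$$

Theorem 5.1(i), together with Theorem 5.2 applied along a subsequence, gives the following characterization.

**Corollary 5.1.** *In the setting of Remark 5.1, let $\ell\le n^{c(\kappa)}$ and let $N\ge n$ grow polynomially. The following are equivalent.*

*(a) For every $C_0$ and all errors satisfying (B1) and (B3), the law of $T$ can be estimated consistently in Kolmogorov distance, uniformly over $\mathcal M(0)$.*

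*(b) $\log p/\log n\to\infty$.*

**Remark 5.2.** Near the end of a flat segment, sorting creates an almost deterministic error of order $\sigma\sqrt{\log n}$. Its fluctuations are smaller than the accuracy with which the trend can be estimated. When $\log p\gg\log n$, the maximal error is of the larger order $\sigma\sqrt{\log p}$ and is produced by a few peaks of the noise. The bootstrap can reproduce those peaks.

## 6 Discussion and future work

We have determined the smallest slope for the linearized bootstrap, and the dimensions in which the slope condition can be dropped altogether. The exponent in $\ell^9\ll nh$ is not claimed to be optimal. Better exponents are known for ordinary maxima of stationary sums (Jirak, Peer and Wu, 2026). The critical case $Mh/q_n\to c_K$ is left open, and we have not treated time-varying regression coefficients. Like the bands of Luo and Wu (2025), ours rely on undersmoothing, which is also what makes the pilot accurate enough.

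## A Proofs

We use three standard facts.

**Fact 1.** Suppose $X\approx_rY$ and $X^*\approx_rY$, and $\sup_x\mathbb P(x<Y\le x+\delta)\to0$ for some $\delta\gg r$. Then the distribution functions of $X$ and $X^*$ are uniformly close to that of $Y$. For each $\epsilon>0$, the conditional $(1-\alpha)$-quantile of $X^*$ lies w.h.p. between the $(1-\alpha\pm\epsilon)$-quantiles of $Y$. Hence $X$ is at most this quantile with probability tending to $1-\alpha$.

**Fact 2** (Nazarov, 2003). If $Y$ is centered Gaussian in $\mathbb R^d$ with variances at least $v^2$, then $\mathbb P(x<|Y|_\infty\le x+\delta)\le\delta(\sqrt{2\log2d}+2)/v$. Under (B2), Fact 1 therefore applies to $Y=\|Z\|$ whenever $r\ll\varrho$.

**Fact 3** (Chatterjee, 2005). If the covariances of centered Gaussian vectors $Y,Y'\in\mathbb R^d$ differ entrywise by at most $\epsilon$, then $\big|\mathbb E|Y|_\infty-\mathbb E|Y'|_\infty\big|\le2\sqrt{\epsilon\log2d}$.

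In general $Z$ denotes the centered Gaussian array with the covariance of $z$. Under (B3) or (B3′) we take instead
$$Z_k(s)=\frac1{h\sqrt n}\int\tilde K\Big(\frac{u-s}h\Big)\,d\mathbb B_k(u).\tag{A.1}$$
Here $\mathbb B$ is a continuous centered Gaussian process with independent increments. Its covariance rate is $\Sigma(u)=\Sigma_i$ on $(t_{i-1},t_i]$, extended by constants outside $(0,1]$. Lemma A.3(c) justifies this choice. The restrictions of (A.1) to sets at mutual distance at least $2h$ are independent.

### A.1 Proofs of the main results

#### Proof of Proposition 4.1

We may assume $r_n\ll\delta\le\sigma$. Apply Lemma A.1 to $z$ and $Z$, and then conditionally to $Z^*$ and $Z$ on the event of Lemma A.3(a). The error is at most $C\{(r_n/\delta)^3+(r_n/\delta)^2\}$, whatever the functional. ∎

#### Proof of Theorem 4.1

Choose $\tau$ with
$$h_d/M+h\sigma\sqrt\ell\ll\tau\ll\min(h/\ell,\varrho^{1/2}).$$
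Then $\tau\gg1/N$ and $M\tau\gg h_d+\ell\sigma^2$. Write $f=\tilde m_k$. If $C_1$ is large, Lemma A.2(b,c) shows that w.h.p., for all $k$,
$$f(s')-f(s)\ge M(s'-s)/2-C\ell\sigma^2>2h_d\qquad\text{whenever }s'-s\ge\tau .$$
It follows that $|H_f(f(s))-s|\le2\tau$. Since $h_d\log h_d^{-1}\le\tau\ell\ll h$, the set $\mathcal T$ is an interval with endpoints within $3\tau$ of $h$ and $1-h$. For $t\in\mathcal T$ we also get $f(t-3\tau)\le\mathcal Rf(t)\le f(t+3\tau)$. In particular $W_{k,s}(t)=0$ when $|s-t|\ge4\tau$.

Fix $t\in\mathcal T$, and put
$$\lambda(s)=f(t)+m_k'(t)(s-t),\qquad\omega=\sup_{|s-t|\le4\tau}|f(s)-\lambda(s)|.$$
By Lemma A.2(b,c), $\omega=o(\varrho)$ uniformly in $k$ and $t$. Let $\bar f$ be $f$ clipped to $[\lambda-\omega,\lambda+\omega]$. It equals $f$ on $[t-4\tau,t+4\tau]$. For $s>t+4\tau$,
$$\bar f(s)\ge\min\{f(s),f(t+4\tau)\}>\mathcal Rf(t)+2h_d,$$
and the symmetric bound holds on the left. Thus $H_{\bar f}=H_f$ near $\mathcal Rf(t)$, so $\mathcal Rf(t)=\mathcal R\bar f(t)$. This value is within $\omega$ of $\mathcal R\lambda(t)$.

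By the symmetry of $K_d$, $|H_\lambda(y)-\lambda^{-1}(y)|\le1/N$ when $|\lambda^{-1}(y)-t|\le\tau$. Hence $|\mathcal Rf(t)-f(t)|\le\omega+C/N$. With Lemma A.2(b,c) this gives $T=\|z\|+o(\varrho)$ w.h.p.

For each $t\in\mathcal T$, the sum in $T^*$ is either zero or an average of values of $Z_k^*$ within $4\tau$ of $t$. Conversely, each $s\in S$ is within $6\tau$ of a grid point $s'$ for which $t=H_f(f(s'))$ lies in $\mathcal T$. At this $t$ we have $\mathcal Rf(t)=f(s')$, and the weights sum to one because $K_d(0)>0$. By Lemma A.3(b) and a Gaussian union bound, $Z^*$ oscillates over distances $O(\tau)$ on the grid by $O_p(\sigma\sqrt\ell\,\tau/h)=o_p(\varrho)$. So $T^*=\|Z^*\|+o_p(\varrho)$. Proposition 4.1 and Facts 1 and 2 finish the proof. ∎

#### Proof of Theorem 4.2

In version (V2), (3.1) and Lemma A.2(b) give
$$|T-\Phi_{\mathbf m}(z)|\le h_d+C(h^3+1/n)\le h_d+Cr_n.\tag{A.2}$$
Thus $T\approx_{r_n+h_d}\Phi_{\mathbf m}(Z)$, and $r_n+h_d\ll\varrho$.

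**Step 1: the bootstrap estimates the law of $\|Z\|$.** In both cases $Mh/\sigma\to\infty$, by Lemma A.4. Let $\mathcal C$ be the set of $(k,s)$ such that $|z_k(s')-z_k(s)|\le M|s'-s|/2$ for all $s'\in S$. By Lemma A.2(d),
$$\max_{k,s}\mathbb P((k,s)\notin\mathcal C)\le C\sigma/(Mh)\to0 .$$
Take $Z$ independent of the data and condition on its maximizer. This shows that $\|Z\|_{\mathcal C}=\|Z\|$ w.h.p.

Choose $\tau$ with $(h_d+h^3+1/n)h/\sigma\ll\tau\ll h/\ell$. If $(k,s)\in\mathcal C$, $s'\in S$ and $|s'-s|\ge\tau$, then $|\tilde m_k(s')-\tilde m_k(s)|>h_d$. At $t=H_{\tilde m_k}(\tilde m_k(s))$, the weights therefore sum to one and are supported within $\tau$ of $s$. Lemma A.3(b) gives
$$\|Z^*\|_{\mathcal C}-o_p(\varrho)\le T^*\le\|Z^*\|.$$
By Proposition 4.1 and Fact 2, $d_K(\|Z\|,T^*)\to_p0$. Lemma A.4 then gives $\hat q/q_n\to_p1$.

In the remaining steps $\lambda>0$ is a small constant. We work on the event where (A.8) holds and $|\,\|Z\|/q_n-1|\le\lambda^2$, and we write $f=m_k+Z_k$.

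**Step 2: proof of (i).** Let $(k,s_j)$ maximize $|Z|$. For $s'=s_j+uh\in S$,
$$|Z_k(s')-Z_k(s_j)|\le\{c_K(1+\lambda^2)+C\lambda\}q_n|u|\le M|s'-s_j|.$$
So $f\le f(s_j)$ to the left of $s_j$, and $f\ge f(s_j)$ to the right. Hence $f_{(j)}=f(s_j)$ and $\Phi_{\mathbf m}(Z)=\|Z\|$. Facts 1 and 2 give (4.1).

**Step 3: proof of (ii), away from the ends.** Since $\theta<c_K$, there are $\epsilon>0$ and $0<u_1<u_2$ such that $\theta u+\gamma(u)\le1-\epsilon$ on $[u_1,u_2]$. Let $s_j$ be at distance at least $u_2h$ from both ends of $S$. Suppose that $f_{(j)}\ge y:=Ms_j+(1-\lambda^2)q_n$. Then
$$\#\{s>s_j:f(s)<y\}<\#\{s\le s_j:f(s)\ge y\}.\tag{A.3}$$
Each point counted on the right satisfies $Z_k(s)\ge(1-\lambda^2)q_n+M(s_j-s)$, so it lies within $3\lambda^2h/\theta$ of $s_j$. Choose one such point $s^0$. For $s=s^0+uh\in S$ with $u\in[u_1,u_2]$, (A.8) gives
$$f(s)\le Ms_j+\{\theta u+\gamma(u)+C\lambda\}q_n<y .$$
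For small $\lambda$ all these points exceed $s_j$. So the left side of (A.3) is at least $(u_2-u_1)Nh-1$, while the right side is at most $3\lambda^2Nh/\theta+1$. This is impossible for small $\lambda$. By symmetry, $|f_{(j)}-Ms_j|<(1-\lambda^2)q_n$.

**Step 4: proof of (ii), near the ends.** If $f_{(j)}-Ms_j>x\ge0$, then some $s\le s_j$ has $Z_k(s)>x+M(s_j-s)$. Such an $s$ lies within $2h/\theta$ of $s_j$. Negative deviations are symmetric. Therefore
$$\Phi_{\mathbf m}(Z)\le\max\{(1-\lambda^2)q_n,\,Y_1,\,Y_2\},$$
where $Y_1$ and $Y_2$ are the maxima of $|Z|$ over windows of length $Ch$ at the two ends of $S$.

Let $x_n$ be the $(1-\alpha)/2$-quantile of $\|Z\|$, so that $x_n/q_n\to1$. For fixed $\nu$, take $\nu$ grid translates of an end window, at mutual distance at least $2h$ and within $C\nu h$ of that end. The corresponding parts of $Z$ are independent. Their covariances agree up to $O(\sigma^2h\log n)$, by (A.9). Since $h\ell^3\to0$, Lemma A.1 and Fact 2 give
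$$(1-\alpha)/2\le\{\mathbb P(Y_i\le x_n)+o(1)\}^\nu,\qquad i=1,2 .$$
As $\nu$ is arbitrary, $\mathbb P(Y_i\le x_n)\to1$. Hence $\Phi_{\mathbf m}(Z)\le x_n$ w.h.p.

Take $r_n+h_d\ll\delta\ll\varrho$. Then $T\le x_n+\delta$ w.h.p. By Step 1 and Fact 2, $\hat q\ge x_n+\delta$ w.h.p. ∎

#### Proof of Theorem 5.1

By (3.1) and Lemma A.2(c), $|T^\dagger-\Phi_{\mathbf m}(Z^*)|\le C(\ell/n)^{3/7}$ w.h.p. Together with (A.2) and Proposition 4.1, this gives
$$T\approx_{\bar r_n}\Phi_{\mathbf m}(Z),\qquad T^\dagger\approx_{\bar r_n}\Phi_{\mathbf m}(Z).$$
Parts (i) and (ii) follow from Lemma A.5 and Fact 1. For (iii), both approximations persist after adding an independent uniform variable to each side. The density of $\Phi_{\mathbf m}(Z)+\delta_nU$ is at most $1/\delta_n$, so Fact 1 applies again. ∎

#### Proof of Theorem 5.2

Put $u=\sigma\sqrt{\log n}$ and $\delta=n^{-3/7}$. Since $\kappa>1/7$, we have $\sigma\ge n^c\delta$. By (A.2), $T=\Phi_{\mathbf m}(z)+o(\delta)$.

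For $k\ge2$ take $m_k=0$ and standard normal errors. Let $e_{i,1}\sim N(0,v(t_i)^2)$, where $v$ is smooth, $1\le v\le A$, $v=A$ on $[0.4,0.6]$, and $v=1$ outside $[0.3,0.7]$. The constant $A$ is chosen in Step 3, and $C_0$ after it. Under $\mathbb P_0$ the first trend is
$$m^0(t)=(t-\tfrac34)_+^3-(\tfrac14-t)_+^3 .$$
Write $f=m^0+z_1$. In Steps 1–3, $H_f$ and $\mathcal Rf$ are computed with $h_d=0$.

**Step 1: localization.** There is $C_3$, independent of $A$, such that the following holds with probability at least $1-1/n$. On $S$ we have $|z_1|\le C_3Au$, and $|z_k|\le C_3u$ for $k\ge2$. Moreover $|z_1|\le C_3u$ outside $(1/4,3/4)$.

Let $I=\{t:|m^0(t)|\le C_3Au\}$. If $m^0(t)\ge C_3Au$, then $f\le m^0(t)+C_3u$ to the left of $t$, and $f\ge m^0(t)-C_3u$ to the right. The case $m^0(t)\le-C_3Au$ is symmetric. So, outside the interior of $I$,
$$|\mathcal Rf(t)-m^0(t)|\le C_3u+C/N.\tag{A.4}$$

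**Step 2: concentration on $I$.** Let $\bar H=\mathbb EH_f$ and $Q=\bar H^{-1}$. The function $Q$ is smooth with $Q'>0$, and $|Q|\le Cu$ on $I$ by Step 1. Put
$$V(y)=\frac1N\sum_{s\in S}\min\{\mathbb P(f(s)\le y),\,\mathbb P(f(s)>y)\}.$$
For $|y|\le Cu$, the set where $|m^0-y|\le\sigma$ contains an interval of length $c\sigma u^{-2/3}$. Hence $V(y)\ge n^{-1/7+c}$. The standard deviations of the $f(s)$ are of order $\sigma$, so Mills' ratio gives
$$cV(y)/\sigma\le\bar H'(y)\le C\sqrt{\log n}\,V(y)/\sigma.\tag{A.5}$$
Since $|V'|\le\bar H'$, the function $V$ changes by a factor $1+o(1)$ over intervals of length $\delta$.

Group the sum defining $H_f(y)$ into cells of length $h$. Each cell contributes at most $Ch$, and the variances of the contributions sum to at most $ChV(y)$. The cells split into three independent families. Bernstein's inequality gives
$$|H_f(y)-\bar H(y)|\le C\sqrt{hV(y)\log n}$$
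with probability at least $1-n^{-\beta-1}$.

Apply this at $y=Q(t)\pm\delta/\log n$. There $|\bar H(y)-t|\ge cV(y)\delta/(\sigma\log n)$. This is of larger order than the deviation bound, because $\delta\sqrt{nV(y)}\ge n^c$. Thus
$$|\mathcal Rf(t)-Q(t)|\le\delta/\log n\tag{A.6}$$
holds w.h.p. at all grid points of $I$ and at any three further nonrandom points of $I$.

**Step 3: the largest error occurs where the trend is rising.** Let $t_0$ maximize $|Q-m^0|$ on $I$, and let $x_n$ be the maximum. For $t\ge3/4$ in $I$ and $|y|\le Cu$,
$$\bar H(y)-t=\frac1N\sum_{s>t}\mathbb P(f(s)\le y)-\frac1N\sum_{s\le t}\mathbb P(f(s)>y)+O(1/N),\tag{A.7}$$
and the first term on the right is $O(u^{1/3})$.

On $[0.45,0.55]$ the standard deviation of $f$ is $(1+o(1))A\sigma\|\tilde K\|_2$. So there is $c_3>0$, independent of $A$, such that the subtracted term is at least $\sigma^{1/6}$ when $y=c_3Au$. Since $\sigma^{1/6}\gg u^{1/3}$, we get $x_n\ge Q(3/4)\ge c_3Au$. Fix $A>2C_3/c_3$.

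By (A.4) and (A.6), $t_0$ is interior to $I$. Hence $(m^0)'(t_0)=Q'(t_0)>0$, and $t_0\notin[1/4,3/4]$. We treat $t_0>3/4$, the other case being symmetric. At $t=t_0$ and $y=Q(t_0)$ the left side of (A.7) vanishes, so $V(y)\le Cu^{1/3}$. By (A.5),
$$3(t_0-\tfrac34)^2=Q'(t_0)\ge c\sigma^{2/3}/\log n\gg n^{-2/7}.$$

**Step 4: the second trend.** Let $\omega$ be smooth and supported in $[-1,1]$, with $\omega(0)=1$. Put
$$m^1(t)=m^0(t)-\operatorname{sign}\{Q(t_0)-m^0(t_0)\}\,\delta\,\omega\big(n^{1/7}(t-t_0)\big).$$
The perturbation has three bounded derivatives and slope $O(n^{-2/7})$. By Step 3, $m^1$ is nondecreasing for large $n$. Moreover $\sum_i\{m^1(t_i)-m^0(t_i)\}^2=O(1)$, so $\mathbb P_0$ and $\mathbb P_1$ are mutually contiguous.

By (A.4) and (A.6), $\mathbb P_0(T\le x_n+\delta/2)\to1$. Also $\hat m_{I,1}(t_0)=Q(t_0)+o_p(\delta)$ under $\mathbb P_0$, and hence under $\mathbb P_1$. Since $|Q(t_0)-m^1(t_0)|=x_n+\delta$, we get $\mathbb P_1(T\le x_n+\delta/2)\to0$.

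Finally, let $E=\{\hat F(x_n+\delta/2)\ge1/2\}$. By contiguity, $\mathbb P_0(E^c)+\mathbb P_1(E)$ is bounded away from zero. This proves the theorem. ∎

### A.2 A lemma on Gaussian approximation

By (B1) and interpolation between $L^2$ and $L^8$, the $L^4$ dependence coefficients also decay geometrically. Expand $e_{i,k}$ into martingale differences, and apply the Doob and Burkholder inequalities at each lag. This gives the standard bounds
$$|\operatorname{Cov}(e_{i,k},e_{j,l})|\le C\chi^{|i-j|},\qquad\Big\|\max_\nu\Big|\sum_{i\le\nu}a_ie_{i,k}\Big|\Big\|_4\le C\Big(\sum_ia_i^2\Big)^{1/2}.\tag{M}$$

Let $D=\lceil C\ell\rceil$ with $C$ large. Define $\bar e_{i,k}$ by clipping $e_{i,k}$ to $[-D,D]$, conditioning on $\varepsilon_{i-D},\dots,\varepsilon_i$, and centering. These variables are $D$-dependent and bounded by $2D$. Their dependence coefficients are no larger than those of $e_{i,k}$, so (M) holds for them too. By (B1), $\|\bar e_{i,k}-e_{i,k}\|_2\le(Np)^{-10}$. Hence $\max_{i,k}|\bar e_{i,k}-e_{i,k}|\le(Np)^{-5}$ outside an event of probability $O((Np)^{-5})$.

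Call $\Phi:\mathbb R^d\to\mathbb R$ *admissible* if it is a maximum of at most $(Np)^C$ functions $\pm\mathrm{os}(x+a)+b$. Here $\mathrm{os}$ is an order statistic of some subset of the coordinates, $a\in\mathbb R^d$ and $b\in\mathbb R$. Both $\Phi_{\mathbf m}$ and $\|\cdot\|_{\mathcal C}$ are admissible.

**Lemma A.1.** *Let $X\in\mathbb R^d$, with $d\le(Np)^C$, have coordinates $\sum_ia_{i,j}e_{i,k(j)}$, where $|a_{i,j}|\le C\sigma^2$ and $\sum_i|a_{i,j}|\le C$. Let $Y$ be centered Gaussian with $|\operatorname{Cov}X-\operatorname{Cov}Y|_\infty\le\sigma^2\Delta'$. For admissible $\Phi$, $x\in\mathbb R$ and $0<\delta\le\sigma$,*
$$\mathbb P(\Phi(X)\le x)\le\mathbb P(\Phi(Y)\le x+\delta)+C\Big(\frac{\ell^3\sigma^4}{\delta^3}+\frac{\ell\sigma^2\Delta'}{\delta^2}\Big),$$
*and the same holds with $X$ and $Y$ exchanged. If $X$ is instead any centered Gaussian vector, the first error term can be omitted. Of (C2), only $n=O(N)$ is needed.*

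*Proof.* **Step 1: smoothing.** Call $F$ *$\beta$-regular* if, for $r=1,2,3$, its partial derivatives of order $r$ are bounded in absolute value by functions $\Omega_{j_1\dots j_r}$ with
$$\sum_{j_1,\dots,j_r}\Omega_{j_1\dots j_r}\le C\beta^{r-1},\qquad\Omega_{j_1\dots j_r}(x+v)\le e^{C\beta|v|_\infty}\,\Omega_{j_1\dots j_r}(x).$$
By the chain rule, a $\beta$-regular function of $\beta$-regular functions is $\beta$-regular, with a larger $C$.

Let $\psi(u)=1/(1+e^{-u})$. For $x\in\mathbb R^\nu$, define $y(x)$ by
$$\sum_{i=1}^\nu\psi(\beta(y-x_i))=j-\tfrac12 .$$
Evaluating the sum at $x_{(j)}\pm\beta^{-1}\log2\nu$ shows that $|y-x_{(j)}|\le\beta^{-1}\log2\nu$. Implicit differentiation gives $\partial_iy=\pi_i$, where $\pi_i\propto\psi'(\beta(y-x_i))$ and $\sum_i\pi_i=1$. The first two derivatives of $\log\psi'$ are bounded by one. Hence $\pi_i(x+v)\le e^{4\beta|v|_\infty}\pi_i(x)$, and
$$|\partial_{il}y|\le C\beta\,\pi_i(\pi_l+1_{l=i}),\qquad|\partial_{ilm}y|\le C\beta^2\pi_i(\pi_l+1_{l=i})(\pi_m+1_{m=i}+1_{m=l}).$$
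So $y$ is $\beta$-regular, whatever the rank $j$.

A maximum is itself an order statistic. With $\beta=C\ell/\delta$ we thus obtain a $\beta$-regular $F$ with $|F-\Phi|\le\delta/5$. Let $g=\vartheta((F-x)/\delta)$, where $\vartheta$ decreases smoothly from $1$ at $2/5$ to $0$ at $3/5$. Then $\delta g$ is $\beta$-regular, and it suffices to bound $|\mathbb Eg(X)-\mathbb Eg(Y)|$.

**Step 2: interpolation.** Take $Y$ independent of $X$, and put $X(v)=\sqrt vX+\sqrt{1-v}\,Y$. Gaussian integration by parts gives
$$2\frac d{dv}\mathbb Eg(X(v))=v^{-1/2}\,\mathbb E\langle X,\nabla g(X(v))\rangle-\langle\operatorname{Cov}Y,\mathbb E\nabla^2g(X(v))\rangle.$$
If $X$ is Gaussian, the first term on the right equals $\langle\operatorname{Cov}X,\mathbb E\nabla^2g(X(v))\rangle$. The right side is then at most $C\beta\sigma^2\Delta'/\delta$ in absolute value, as claimed.

In the other case we may assume $\ell^3\sigma^4\le\delta^3$, since otherwise the bound is trivial. Then $\ell^3\sigma\le1$ and $\beta\ell^2\sigma^2\le C$. Replacing $e$ by $\bar e$ costs less than the stated error and the unused margin $\delta/5$, so we make this replacement.

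Let $X_i$ be the vector with entries $a_{i,j}\bar e_{i,k(j)}$, and put
$$X_i'=\sum_{|i'-i|\le D}X_{i'},\qquad X_i''=\sum_{|i'-i|\le2D}X_{i'} .$$
Both sums have entries of order $\ell^2\sigma^2=O(1/\beta)$. Shifts of this size change each $\Omega$ by a bounded factor. The vector $X_i$ is independent of $X(v)-\sqrt vX_i'$, and $(X_i,X_i')$ is independent of $X(v)-\sqrt vX_i''$.

In the $i$th summand, expand $\nabla g$ around $X(v)-\sqrt vX_i'$. Move the Hessian to $X(v)-\sqrt vX_i''$, factor the expectation, and move the Hessian back to $X(v)$. Since $\operatorname{Cov}X=\sum_i\mathbb EX_iX_i'^\top$, this yields
$$\big|v^{-1/2}\mathbb E\langle X,\nabla g(X(v))\rangle-\langle\operatorname{Cov}X,\mathbb E\nabla^2g(X(v))\rangle\big|\le\frac{C\beta^2}\delta\,\mathbb E\max_{j_1,j_2,j_3}\sum_i\zeta_i,$$
where
$$\zeta_i=\big(|X_{i,j_1}X'_{i,j_2}|+\mathbb E|X_{i,j_1}X'_{i,j_2}|\big)\big(|X'_{i,j_3}|+|X''_{i,j_3}|\big).$$

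By (M), $\sum_i\mathbb E\zeta_i\le C\ell\sigma^4$. The $\zeta_i$ are nonnegative, $5D$-dependent and bounded by $C\ell^5\sigma^6$. Hölder's inequality over the $5D+1$ residue classes gives
$$\mathbb E\exp\Big(\lambda\sum_i\zeta_i\Big)\le\exp\Big(2\lambda\sum_i\mathbb E\zeta_i\Big),\qquad\lambda=c/(\ell\sigma)^6 .$$
So the expected maximum is at most $C(\ell\sigma^4+\ell^7\sigma^6)\le C\ell\sigma^4$. Integrating over $v$ finishes the proof. ∎

### A.3 Uniform bounds for the local estimates

**Lemma A.2.** *The following hold uniformly over $\mathcal M(0)$.*

*(a) The weights $w_i(t)$ vanish for $|t_i-t|>h$ and are $O(\sigma^2)$. The sequence $i\mapsto w_i(t)-w_i(s)$ has supremum and total variation at most $C\sigma^2\min(1,|t-s|/h)$. The same holds for $w^*$. On $[h,1-h]$ we have $w_i^*(t)=\sigma^2\tilde K((t_i-t)/h)=w_i(t)+O(\sigma^4)$.*

*(b) The bias $\mathbb E\tilde m_k-m_k$ is $Ch$-Lipschitz. At $t$ it is $O(h^3+h/n+\operatorname{dist}(t,[h,1-h])^2)$.*

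*(c) W.h.p. $\|\check{\mathbf m}-\mathbf m\|\le C(\ell/n)^{3/7}$ and, for all $k$ and all $s,t\in[0,1]$,*
$$|z_k(t)|\le C\sigma\sqrt\ell,\qquad|z_k(t)-z_k(s)|\le C\sigma\sqrt\ell\,|t-s|/h+C\ell\sigma^2 .$$

*(d) For each $k$ and $s\in S$, $\ \mathbb E\max_{s'\in S\setminus\{s\}}|z_k(s')-z_k(s)|/|s'-s|\le C\sigma/h$.*

*Proof.* (a) With $x_i=(t_i-t)/h$, the local linear weights are
$$\sigma^2K_r(x_i)\frac{\hat\nu_2-\hat\nu_1x_i}{\hat\nu_0\hat\nu_2-\hat\nu_1^2},\qquad\hat\nu_l=\sigma^2\sum_ix_i^lK_r(x_i)=\nu_l+O(\sigma^2).$$
The moments are $C/h$-Lipschitz in $t$, and the denominator is bounded below. The claims now follow from (C1).

(b) The bias equals $\sum_iw_i(t)\{m_k(t_i)-m_k(t)-m_k'(t)(t_i-t)\}$, which is $Ch$-Lipschitz by (a). It also equals $\frac12m_k''(t)\sum_iw_i(t)(t_i-t)^2+O(h^3)$. The jackknife cancels this second moment when the $\hat\nu_l$ are replaced by the full moments of $K_r$. Since $K_r$ is Lipschitz and vanishes at $\pm1$, the replacement changes each $\hat\nu_l$ by $O(\sigma^2+\operatorname{dist}(t,[h,1-h])^2/h^2)$.

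(c) Apply Lemma A.1 with $\delta=\sigma$ to the variables $z_k(t)$ and $h\{z_k(t)-z_k(s)\}/(t-s)$ at grid points. Their variances are $O(\sigma^2)$, so their maximum is $O(\sigma\sqrt\ell)$ w.h.p. Passing to arbitrary points costs $C\ell/(Nh)\le C\ell\sigma^2$, because $\max|e_{i,k}|\le C\ell$ w.h.p. The same argument with bandwidth $g=(\ell/n)^{1/7}$ bounds the error of the pilot by $C(g^3+\sqrt{\ell/(ng)})$.

(d) Let $P_j$ be the largest absolute partial sum of the $e_{i,k}$ with $|t_i-s|\le2^{j+1}h$. By (M), $\mathbb EP_j\le C2^{j/2}/\sigma$. Summation by parts and (a) bound the maximum by $C\sigma^2h^{-1}\sum_{j\ge0}2^{-j}P_j$. ∎

### A.4 Estimation of the covariance

**Lemma A.3.** *(a) W.h.p. the conditional covariances of $Z^*$ on $S$ differ from the covariances of $z$ by at most $C\sigma^2\Delta$.*

*(b) W.h.p. $\operatorname{Var}^*\{Z_k^*(s)-Z_k^*(s')\}\le C\sigma^2|s-s'|^2/h^2$ for all $k$ and all grid points $s,s'\in[0,1]$.*

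*(c) Under (B3) or (B3′), the covariances of (A.1) differ from those of $z$ by $O(\ell^2\sigma^4)=O(\sigma^2\Delta)$.*

*Proof.* Fix $k,l$ and $s,s'\in S$. Put $a_i=w_i^*(s)$, $a_i'=w_i^*(s')$ and $\Gamma_{ii'}=\operatorname{Cov}(e_{i,k},e_{i',l})$. By Lemma A.2(a),
$$\operatorname{Cov}(z_k(s),z_l(s'))=\sum_{i,i'}a_ia'_{i'}\Gamma_{ii'}+O(\sigma^4).$$
The sequences $a$ and $a'$ have increments $O(\sigma^4)$, and they vanish at $i=0$ and $i=n$.

(a, b) Let $B_{j,k}=L^{-1/2}\sum_{i=j-L+1}^j\bar e_{i,k}$ and $R=\sum_{j=L}^na_ja_j'B_{j,k}B_{j,l}$. The covariances of $\bar e$ and $e$ differ negligibly. In $\mathbb ER$, the coefficient of the $(i,i')$ covariance differs from $a_ia'_{i'}$ by at most $C\sigma^4(|i-i'|/L+L\sigma^2)$. Only $O(nh)$ values of $i$ contribute. By (M), the bias of $R$ is $O(\sigma^2(L^{-1}+L\sigma^2))$.

The sum $R$ has $O(nh)$ nonzero terms, and they are $2L$-dependent. Each is bounded by $CL\ell^2\sigma^4$ and has variance $O(\sigma^8)$. Bernstein's inequality on residue classes shows that w.h.p., for all $k,l,s,s'$,
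$$|R-\mathbb ER|\le C\sigma^2\big(\sigma\sqrt{L\ell}+L^2\ell^3\sigma^2\big).$$
The same argument gives $\sum_{|t_j-s|\le h}B_{j,k}^2\le Cnh$ for all $k$ and all grid points $s\in[0,1]$.

By Lemma A.2(b,c), w.h.p. $\max|\hat B_{j,k}-B_{j,k}|\le C\sqrt L(\sigma\sqrt\ell+h^2)\le C\Delta$. By the Cauchy–Schwarz inequality, replacing $B$ by $\hat B$ changes $R$ by $O(\sigma^2\Delta)$. This proves (a). It also gives $\sum_{|t_j-s|\le h}\hat B_{j,k}^2\le Cnh$, which with Lemma A.2(a) proves (b).

(c) By (M), the covariance of $z$ equals $\sum_ia_ia_i'\sum_{|i'-i|\le D}\Gamma_{ii'}+O(\sigma^4)$. Replacing $G_{i',l}$ by $G_{i,l}$ changes $\Gamma_{ii'}$ by at most $C\|G_{i',l}(\Upsilon_0)-G_{i,l}(\Upsilon_0)\|_2$. Over all pairs with $|i-i'|\le D$, these changes sum to $O(D^2)$. So the covariance is $\sum_ia_ia_i'(\Sigma_i)_{kl}+O(\ell^2\sigma^4)$. The last sum is within $O(\sigma^4)$ of the covariance of (A.1). ∎

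### A.5 Lemmas on the Gaussian process

The first lemma says that every nearly maximal peak of $Z$ has the shape $\gamma$, whatever the dependence between coordinates.

**Lemma A.4.** *Assume (B2) and (B3′). Then $q_n/\sigma\to\infty$ and $\|Z\|/q_n\to_p1$. Moreover, there is a constant $C$ such that, for each fixed $\lambda\in(0,1)$, w.h.p. for all $k$ and all $s,\,s+uh\in S$,*
$$|Z_k(s)|\ge(1-\lambda^2)q_n\quad\Longrightarrow\quad|Z_k(s+uh)-\gamma(u)Z_k(s)|\le C\lambda q_n|u|.\tag{A.8}$$

*Proof.* By (B1) and (B3′), when $|t-t'|=O(h)$,
$$|\Sigma(t)-\Sigma(t')|_\infty\le C\sum_j\min(h,\chi^{|j|})\le Ch\log n.\tag{A.9}$$
Put $\mathbb W(x)=h^{-1/2}\mathbb B(hx)$, $K_0=\tilde K/\|\tilde K\|_2$ and $\sigma_0=\sigma\|\tilde K\|_2$. Then $Z(s)=\sigma_0\int K_0(x-s/h)\,d\mathbb W(x)$.

Choose a maximal sequence of points $s^j\in S$ with gaps between $2h$ and $3h$. Let $\mu=\mathbb E\max_j|Z(s^j)|_\infty/\sigma_0$. The vectors $Z(s^j)$ are independent and $1/h\ge n^{1/7}$, so $\mu\ge c\sqrt{\log n}$. Gaussian concentration gives $\|Z\|\ge(1-o_p(1))\sigma_0\mu$.

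**Step 1: increments.** Fix integers $\nu$ and $d$, and let $D_i=\sqrt\nu\{\mathbb W((i+1)/\nu)-\mathbb W(i/\nu)\}$. Here $i/\nu$ ranges over a bounded enlargement of $[0,1/h]$. For a fixed unit vector $a\in\mathbb R^d$, the vector $\sum_{r\le d}a_rD_{i+r}$ has covariance $\Sigma(hi/\nu)+O(h\log n)$.

As $i$ varies, these vectors split into boundedly many independent families. Each family can be matched injectively to nearby vectors $Z(s^j)/\sigma_0$. By Fact 3, the expected maximum of each family is at most $\mu+C\sqrt{h\ell\log n}$. This is $(1+o(1))\mu$, since $h\ell\to0$ by (C2). Gaussian concentration and a finite net of unit vectors now give
$$\max_{i,k}\Big(\sum_{r\le d}D_{i+r,k}^2\Big)^{1/2}\le(1+o_p(1))\mu.\tag{A.10}$$

**Step 2: general kernels.** Fix $A$. We claim that
$$\Big|\int g(x-x_0)\,d\mathbb W_k(x)\Big|\le\mu\{\|g\|_2+o_p(1)\}\tag{A.11}$$
uniformly over $k$, over $x_0\in[0,1/h]$, and over all $g$ supported in $[-A,A]$ with total variation at most $A$.

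Let $\mathbb W^\nu$ be the linear interpolant of $\mathbb W$ with mesh $1/\nu$. For $\mathbb W^\nu$, (A.11) follows from (A.10) with $d\ge2A\nu+2$ and the Cauchy–Schwarz inequality. The process $v\mapsto(\mathbb W(i/\nu+v)-\mathbb W(i/\nu))_i$ on $[0,1/\nu]$ has independent symmetric increments. So Lévy's inequality and (A.10) give $\sup|\mathbb W-\mathbb W^\nu|_\infty\le4\mu/\sqrt\nu$ w.h.p. By integration by parts, the two integrals differ by at most $4A\mu/\sqrt\nu$. Since $\nu$ is arbitrary, (A.11) follows.

Taking $g=K_0$ gives $\|Z\|/(\sigma_0\mu)\to_p1$. By Proposition 4.1, $q_n\sim\sigma_0\mu$.

**Step 3: the shape of a peak.** For $0<|u|\le1/\lambda$, put $g_u=\{K_0(\cdot-u)-\gamma(u)K_0\}/u$. This function is orthogonal to $K_0$. By (C1), its $L^2$ norm and total variation are bounded independently of $u$. Applying (A.11) to $K_0\pm\lambda g_u$ gives
$$|Z_k(s)|+\frac\lambda{|u|}\,|Z_k(s+uh)-\gamma(u)Z_k(s)|\le q_n\{1+C\lambda^2+o_p(1)\}.$$
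This proves (A.8) for $|u|\le1/\lambda$. For larger $|u|$, the difference in (A.8) is at most $2\|Z\|\le3\lambda q_n|u|$. ∎

**Lemma A.5.** *Assume (B3). Suppose that either $\mathbf m\in\mathcal M(\varrho/h)$, or $\mathbf m\in\mathcal M(0)$ and $p\ge N^{C_2}$ for a sufficiently large constant $C_2$. Then, for all $\delta>0$,*
$$\sup_x\mathbb P(x<\Phi_{\mathbf m}(Z)\le x+\delta)\le C\ell^{5/2}\delta/\sigma+o(1).$$

*Proof.* We may assume $\delta\le c\sigma$. The functional $\Phi_{\mathbf m}$ is the maximum of
$$\Phi^+(Z)=\max_{k,j}\{(m_k+Z_k)_{(j)}-m_k(s_j)\}$$
and its analogue for negative deviations. Reversing time and signs exchanges the two, so it suffices to treat $\Phi^+$.

In the second case we may also assume $x\ge c_2\sigma\sqrt\ell$, with $c_2>0$ independent of $C_2\ge1$. Indeed, $\Phi_{\mathbf m}(Z)\ge\max_kZ_k(\max S)$, and $\operatorname{Cov}Z(\max S)\succeq c\sigma^2I$. By Sudakov's minoration and Gaussian concentration, $\Phi_{\mathbf m}(Z)>2c_2\sigma\sqrt\ell$ w.h.p.

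**Step 1: a monotone representation.** For $0\le i\le1/h$, let $\phi_i(t)=e^{-c_0|t-ih|/h}$. Since $\int\tilde K=1$, a small $c_0$ ensures that
$$\bar\psi_i(s):=\frac1h\int\tilde K\Big(\frac{t-s}h\Big)\phi_i(t)\,dt\in\big[\tfrac12\phi_i(s),\tfrac32\phi_i(s)\big].$$
The Gram matrix of the $\phi_i$ has row sums $O(h)$. Hence $\sum_i(\int g\phi_i)^2\le Ch\int g^2$ for every $g$. Together with $\Sigma(t)\succeq I/C_0$, this shows that for all coefficients $a_{k,s}$,
$$\operatorname{Var}\sum_{k,s}a_{k,s}Z_k(s)\ge c\sigma^2\sum_{k,i}\Big(\sum_sa_{k,s}\bar\psi_i(s)\Big)^2 .$$
Put $\psi_i=c_1\bar\psi_i$ with $c_1\le2/3$ small. We may therefore write
$$Z_k=Z_k'+\sigma\sum_i\eta_{k,i}\psi_i,$$
where the $\eta_{k,i}$ are i.i.d. standard normal and independent of the Gaussian array $Z'$. The function $\sum_i\psi_i$ lies between two positive constants and is $C/h$-Lipschitz.

Let $Z^v$ be obtained by subtracting $v$ from every $\eta_{k,i}$, and put $\pi(v)=\mathbb P(\Phi^+(Z^v)>x)$. The functional $\Phi^+$ is increasing and commutes with adding constants. Hence
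$$\mathbb P(x<\Phi^+(Z^v)\le x+\delta)\le\pi(v)-\pi(v+C\delta/\sigma).\tag{A.12}$$
It remains to show that $-\pi'\le C\ell^{5/2}$ on $[0,1]$.

**Step 2: Russo's formula.** Given all other variables, $\Phi^+(Z^v)>x$ holds exactly when $\eta_{k,i}$ exceeds a threshold $\tau_{k,i}\in[-\infty,\infty]$. With $\varphi$ the standard normal density, $-\pi'(v)=\sum_{k,i}\mathbb E\varphi(\tau_{k,i})$. Distinguishing $|\tau|\le3\sqrt\ell$ from $|\tau|>3\sqrt\ell$ gives, for a standard normal $\eta$,
$$\varphi(\tau)\le C\sqrt\ell\;\mathbb P(\tau<\eta\le\tau+\ell^{-1/2})+e^{-4\ell}.$$

Call $(k,i)$ *pivotal* if $\Phi^+(Z^v)>x$ and this inequality fails after lowering $\eta_{k,i}$ by $\ell^{-1/2}$. Let $\mathcal N$ be the number of pivotal pairs. Then
$$-\pi'(v)\le C\sqrt\ell\;\mathbb E\mathcal N+1.\tag{A.13}$$
All pivotal pairs have the same $k$, so $\mathcal N\le2/h$. We will show that $\mathcal N\le C\ell^2$ outside an event of probability $O(h)$. This gives $\mathbb E\mathcal N\le C\ell^2$, as required.

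The crude bound on $\mathcal N$, (A.12) and (A.13) show that $x<\Phi^+(Z^v)\le x+\sigma N^{-3}$ has probability $O(h)$. We may thus suppose that there are $k$ and $j$ with
$$f_{(j)}>y+\sigma N^{-3},\qquad f=m_k+Z_k^v,\quad y=m_k(s_j)+x.$$
If $(k,i)$ is pivotal, then some $s\in S$ satisfies $f(s)>y+\sigma N^{-3}$ and $f(s)-\varrho\psi_i(s)\le y$. This forces $y<f(s)\le y+\varrho$ and $|s-ih|\le Ch\ell$.

Call the sets $S\cap[ih,(i+1)h)$ *cells*, and let $\mathcal N_0$ be the number of cells that meet $\{y<f\le y+\varrho\}$. We have shown that $\mathcal N\le C\ell\,\mathcal N_0$. It suffices to prove $\mathcal N_0\le C\ell$.

Outside an event of probability $e^{-2\ell}=O(h)$, we have $\|Z^v\|\le C\sigma\sqrt\ell$, and every $Z_k^v$ is $C\sigma\sqrt\ell/h$-Lipschitz on $S$. If $m_k'\ge\varrho/h$, the set $\{y<f\le y+\varrho\}$ then lies in an interval of length $Ch\ell$. This settles the first case. The remaining steps treat the second.

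**Step 3: cells to the left of $s_j$.** If $s\le s_j$ and $f(s)>y$, then $Z_k(s)>x\ge c_2\sigma\sqrt\ell$. The probability that some $Z_k$ exceeds $x$ at $\nu$ points with mutual distances at least $2h$ is at most $p(Ne^{-c\ell})^\nu$. For large $C_2$ we have $N\le e^{c\ell/2}$. The probability is then at most $e^{-2\ell}$ for a large constant $\nu$.

So $\{s\le s_j:f(s)>y\}$ meets boundedly many cells. Since $f_{(j)}>y$, it follows that
$$\#\{s>s_j:f(s)\le y\}<\#\{s\le s_j:f(s)>y\}\le CNh.\tag{A.14}$$

**Step 4: cells to the right of $s_j$.** Fix $(k,j)$ for the moment. For cells with $ih\ge s_j+h$, let $E_i^\pm$ be the event that the minimum of $f$ on the $i$th cell is at most $y\pm\varrho$. Lowering $\eta_{k,i}$ by $C\ell^{-1/2}$ lowers $f$ on that cell by at least $2\varrho$. Conditioning on the other variables as in Step 2 gives
$$\mathbb P(E_i^+)\le C\,\mathbb P(E_i^-)+e^{-4\ell}.$$
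Within each residue class of $i$ modulo $3$, the events for different cells are independent. Apply Chernoff's upper bound to the $E_i^+$ and his lower bound to the $E_i^-$. With probability at least $1-Ce^{-3\ell}$,
$$\sum_i1_{E_i^+}\le C\Big(\sum_i1_{E_i^-}+\ell\Big).$$
By a union bound, this holds for all $(k,j)$ outside an event of probability $Ce^{-2\ell}$.

On $E_i^-$, the Lipschitz bound and the monotonicity of $m_k$ give $f\le y$ at the grid points within $ch/\ell$ to the left of the minimizer. There are at least $cNh/\ell$ such points, and all of them exceed $s_j$. No point is obtained from more than two cells. By (A.14), $\sum_i1_{E_i^-}\le C\ell$, and therefore $\sum_i1_{E_i^+}\le C\ell$. Together with Step 3, this gives $\mathcal N_0\le C\ell$. ∎
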